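\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfn}{\mathfrak{n}}

\begin{document}

\title[The isomorphism theorem for Schubert varieties]{A short proof of the isomorphism theorem for Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richmond and Slofstra classified the Schubert varieties in full Kac-Moody flag
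varieties up to isomorphism, both by Cartan matrices and reduced words and by
cohomology rings with their Schubert bases. We give a short proof of their
theorem, valid for all generalized Cartan matrices. The isomorphisms come from
one commutation formula in an irreducible highest weight module. For the
converse, we read a reduced word and the Cartan integers from the coroots in
Chevalley's formula.
\end{abstract}
\maketitle

\section{Introduction}

Every generalized Cartan matrix determines a flag variety, and every element of
its Weyl group determines a Schubert variety in that flag variety. Different
data can produce the same variety, and the isomorphism problem asks exactly
when this happens. Develin, Martin, and Reiner \cite{DMR07} answered this for a
family of smooth Schubert varieties of type A. Richmond and Slofstra
\cite{RS21} then answered it for all Schubert varieties in full Kac-Moody flag
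varieties over $\C$. Later work treats Grassmannians \cite{TX22}, cominuscule
flag varieties \cite{RTX23}, and some other partial flag varieties
\cite{Chen24}. The purpose of this paper is to give a simpler proof of the
theorem of Richmond and Slofstra.

We first fix notation, taking our conventions from \cite{Kumar02}. A
\textbf{Cartan matrix} over a finite set $S$ is an integer matrix
$A=[A_{st}]_{s,t\in S}$ with diagonal entries $2$ and nonpositive off-diagonal
entries, in which $A_{st}$ and $A_{ts}$ vanish together. It need not be
symmetrizable. Attached to $A$ are a Kac-Moody group $\mcG$ with Borel subgroup
$\mcB$, and a Weyl group $W(A)$. The latter is a Coxeter group on $S$, with
identity $e$, length function $\ell$, and Bruhat order $\leq$. By the subword
property \cite[Theorem 2.2.2]{BB05}, the elements $u\leq w$ are the products of
the reduced subwords of any fixed reduced word for $w$. In particular, the
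\textbf{support} $S(w):=\{s\in S: s\leq w\}$ is the set of letters in such a
word. The \textbf{Schubert variety}
\[
    X(w,A):=\overline{\mcB w\mcB/\mcB}=\bigsqcup_{u\leq w}\mcB u\mcB/\mcB
\]
is an irreducible projective variety of dimension $\ell(w)$. The fundamental
classes $x_u:=[X(u,A)]$, $u\leq w$, form a basis of its integral homology. The
dual basis $\{\xi_u\}_{u\leq w}$ of $H^*(X(w,A)):=H^*(X(w,A);\Z)$ is the
\textbf{Schubert basis}.

\begin{defn}[\cite{RS21}]\label{D:cartan}
    Let $A$ and $A'$ be Cartan matrices, with $w\in W(A)$ and $w'\in W(A')$.
    The pair $(w,A)$ is \textbf{Cartan equivalent} to $(w',A')$ if some
    bijection $\sigma:S(w)\to S(w')$ has the following two properties.
    \begin{enumerate}[(a)]
        \item For some reduced word $s_1\cdots s_k$ of $w$, the word
            $\sigma(s_1)\cdots\sigma(s_k)$ is a reduced word of $w'$.
        \item $A_{st}=A'_{\sigma(s)\sigma(t)}$ for all distinct $s,t\in S(w)$
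            with $st\leq w$.
    \end{enumerate}
\end{defn}

\begin{theorem}[{\cite[Theorem 1.3]{RS21}}]\label{T:main}
    For any Cartan matrices $A$ and $A'$, and any $w\in W(A)$ and
    $w'\in W(A')$, the following conditions are equivalent.
    \begin{enumerate}[(1)]
        \item $(w,A)$ is Cartan equivalent to $(w',A')$.
        \item $X(w,A)\cong X(w',A')$ as algebraic varieties.
        \item Some isomorphism of graded rings $H^*(X(w,A))\to H^*(X(w',A'))$
            carries the Schubert basis onto the Schubert basis.
    \end{enumerate}
\end{theorem}

The hardest part of the proof in \cite{RS21} is that (1) implies (2). There,
the Cartan equivalence is first shown to match reduced words, Bruhat intervals,
and inversion sets. A third Cartan matrix is introduced to obtain maps between
maximal integrable modules. These maps are computed using a normal form in a
free algebra, and are checked to be bijective on each Schubert cell. For the
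implication from (3) to (1), the Bruhat order, the parabolic quotients, and the
descent sets are rebuilt in turn from the cohomology ring. This proof is
summarized in \cite[Theorem 5.102]{BGP25}, and Chen \cite{Chen24} adapts it to
partial flag varieties of finite type. We know of no other proof.

Our argument needs none of these constructions. To show that (1) implies (2),
we work in the \emph{irreducible} highest weight module. There a vector below
the highest weight is zero as soon as all raising operators kill it, so linear
relations can be detected without looking at the Serre relations. It follows by
induction that the relations among the vectors
$f_{s_1}^{a_1}\cdots f_{s_k}^{a_k}v_\lambda$ are the same for $A$ and $A'$.
This gives a linear map which is invertible from the outset, so we only have to
evaluate it on one dense subset of the Schubert variety. To show that (3)
implies (1), we note that Chevalley's formula attaches a coroot to each Bruhat
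cover, and that the covers $u<us$ with $s\in S$ are those whose coroot is
simple.

Several ideas are retained from \cite{RS21}. One is to combine highest weight
embeddings with normality. Another is that moving raising operators past
lowering operators only produces the entries of $A$ that occur in Definition
\ref{D:cartan} \cite[Lemma 3.3]{RS21}. A third is to read $A_{st}$ from
$\xi_t^2$ \cite[Lemma 4.5]{RS21}. The proof that (2) implies (3) was already
short, and we keep it. We do not assume any result of \cite{RS21}. Apart from
the construction of Schubert varieties, the two theorems about them that we
quote are normality and Chevalley's formula, both of which the original proof
also uses.

\subsection{An example}
The mechanism behind the implication from (1) to (2) can be seen for surfaces.
We use the notation of Section \ref{S:modules}.

\begin{example}
    Let $w=st$ with $s\neq t$, and put $n=-A_{st}$. If
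    $\lambda(h_s)=\lambda(h_t)=N>0$, then in $L(\lambda)$ we have
    \begin{align*}
        e_s\cdot f_s^af_t^bv_\lambda&=a(N+nb-a+1)\,f_s^{a-1}f_t^bv_\lambda,\\
        e_t\cdot f_s^af_t^bv_\lambda&=b(N-b+1)\,f_s^af_t^{b-1}v_\lambda.
    \end{align*}
    The entry $A_{ts}$ is absent, since no $f_t$ stands to the left of an
    $f_s$. The vectors $f_s^af_t^bv_\lambda$ have distinct weights, and they
    are nonzero precisely when $0\leq b\leq N$ and $0\leq a\leq N+nb$. These
    inequalities describe a polygon of the Hirzebruch surface $\Sigma_n$, in
    agreement with the isomorphism $X(st,A)\cong\Sigma_n$ of
    \cite[Example 1.1]{RS21}.
\end{example}

\subsection{Outline of paper}
Section \ref{S:modules} constructs an isomorphism of varieties from a Cartan
equivalence. Section \ref{S:cohomology} proves the two implications of Theorem
\ref{T:main} that involve cohomology. Background results are stated in the
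section where they are first used.

\section{Cartan equivalence and irreducible modules}\label{S:modules}

The goal of this section is the implication from (1) to (2):

\begin{prop}\label{P:12}
    A Cartan equivalence from $(w,A)$ to $(w',A')$ gives rise to an
    isomorphism of varieties $X(w,A)\cong X(w',A')$.
\end{prop}

We will describe $X(w,A)$ in terms of a finite list of vectors, and then show
that a Cartan equivalence preserves the linear relations among them. Let
$\mfg=\mfn^-\oplus\mfh\oplus\mfn^+$ be the Kac-Moody algebra of $A$. Its simple
roots $\alpha_s\in\mfh^*$ are linearly independent, as are its simple coroots
$h_s\in\mfh$, and $\alpha_t(h_s)=A_{st}$. The generators $e_s$ of $\mfn^+$ and
$f_s$ of $\mfn^-$ satisfy
\begin{equation}\label{E:brackets}
    [e_s,f_t]=\delta_{st}h_s\quad\text{and}\quad[h_s,f_t]=-A_{st}f_t.
\end{equation}
For a positive integer $N$, choose an integral weight $\lambda$ with
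$\lambda(h_s)=N$ for all $s\in S$. Let $L^{\max}(\lambda)$ be the maximal
integrable module of highest weight $\lambda$, and let $L(\lambda)$ be its
irreducible quotient. The group $\mcG$ acts on both, and the quotient map is
equivariant. Fix a highest weight vector $\tilde v_\lambda\in
L^{\max}(\lambda)$, with image $v_\lambda\in L(\lambda)$, and fix a reduced
word $w=s_1\cdots s_k$. We use three standard facts.
\begin{enumerate}[(F1)]
    \item For all sufficiently large $N$, the map
        $g\mcB\mapsto[g\tilde v_\lambda]$ is a closed embedding of $X(w,A)$ in
        $\mbP(V)$, where $V\subseteq L^{\max}(\lambda)$ is a
        finite-dimensional $\mcB$-stable subspace. This is how the variety
        structure is defined \cite[Definition 7.1.19]{Kumar02}. The group
        $\mcB$ acts on $V$ through a connected solvable algebraic group.
    \item The points $\exp(z_1f_{s_1})\cdots\exp(z_kf_{s_k})\mcB$, for
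        $z\in\C^k$, form a dense subset of $X(w,A)$. Indeed, let
        $\mcP_s=\mcB\cup\mcB s\mcB$. Multiplication is a surjective morphism
        from the irreducible Bott-Samelson variety
        $\mcP_{s_1}\times^{\mcB}\cdots\times^{\mcB}\mcP_{s_k}/\mcB$ to
        $X(w,A)$, and the points $[\exp(z_1f_{s_1}),\ldots,\exp(z_kf_{s_k})]$
        form one of the standard open charts of the former
        \cite[Section 7.1]{Kumar02}.
    \item $X(w,A)$ is normal \cite[Theorem 8.2.2(b)]{Kumar02}.
\end{enumerate}
From now on $N$ is large enough for (F1). Each $f_s$ acts locally nilpotently
on $L(\lambda)$, so only finitely many of the vectors
$f_{s_1}^{a_1}\cdots f_{s_k}^{a_k}v_\lambda$ are nonzero. Let
$D\subseteq L(\lambda)$ be their span. For $z\in\C^k$, consider the nonzero
vector
\begin{equation}\label{E:y}
    y(z):=\exp(z_1f_{s_1})\cdots\exp(z_kf_{s_k})v_\lambda
    =\sum_{a_1,\ldots,a_k\geq0}\frac{z_1^{a_1}\cdots z_k^{a_k}}{a_1!\cdots a_k!}\,
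    f_{s_1}^{a_1}\cdots f_{s_k}^{a_k}v_\lambda,
\end{equation}
and let $Y\subseteq\mbP(D)$ be the Zariski closure of
$\{[y(z)]:z\in\C^k\}$.\footnote{The space $D$ is the Demazure module of $w$,
although we do not need this. The coordinates $z_i$ are familiar from the study
of Newton-Okounkov bodies \cite{Kaveh15,FN16}.}

\begin{lemma}\label{L:normalization}
    $X(w,A)$ is the normalization of $Y$.
\end{lemma}
\begin{proof}
    The quotient map sends $g\tilde v_\lambda$ to $gv_\lambda\neq0$. So by
    (F1), the map $\iota:g\mcB\mapsto[gv_\lambda]$ is a morphism from $X(w,A)$
    to a finite-dimensional linear subspace of $\mbP(L(\lambda))$. Its image is
    closed because $X(w,A)$ is projective, and therefore equals $Y$ by (F2).

    Suppose $g\in\mcG$ fixes $[v_\lambda]$, and let $u\in W(A)$ be such that
    $g\in\mcB u\mcB$. Since $\mcB$ fixes $[v_\lambda]$, so does $u$. Hence
    $u\lambda=\lambda$, which forces $u=e$ because $\lambda$ is regular
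    dominant \cite[Proposition 3.12(a)]{Kac90}. Thus the stabilizer of
    $[v_\lambda]$ is $\mcB$, and $\iota$ is injective. A bijective morphism of
    irreducible complex projective varieties is finite and birational, so
    $\iota:X(w,A)\to Y$ is the normalization by (F3).
\end{proof}

Now let $\sigma$ be a Cartan equivalence from $(w,A)$ to $(w',A')$, and use it
to identify $S(w')$ with $S(w)$. By Definition \ref{D:cartan}(a), we can take
$s_1\cdots s_k$ to be a reduced word for both $w$ and $w'$. Then
\begin{equation}\label{E:agree}
    A_{s_is_j}=A'_{s_is_j}\quad\text{for all }i\leq j.
\end{equation}
Indeed, both sides are $2$ if $s_i=s_j$. Otherwise $s_is_j\leq w$ by the
subword property, and Definition \ref{D:cartan}(b) applies. Choose one $N$ that
is large enough for both Schubert varieties, and mark the objects built from
$(w',A')$ with primes.

The next lemma is the main step. Its proof uses the absence of singular vectors
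in $L(\lambda)$, the same property that makes the Shapovalov form
\cite{Shapovalov72} nondegenerate there.

\begin{lemma}\label{L:relations}
    There is a linear isomorphism $T:D\to D'$ such that
    \[
        T\bigl(f_{s_1}^{a_1}\cdots f_{s_k}^{a_k}v_\lambda\bigr)
        =(f'_{s_1})^{a_1}\cdots(f'_{s_k})^{a_k}v_{\lambda'}
        \quad\text{for all }a_1,\ldots,a_k\geq0.
    \]
\end{lemma}
\begin{proof}
    Consider the words $(t_1,\ldots,t_m)$ over $S(w)$ of the form
    $(s_{i_1},\ldots,s_{i_m})$ with $i_1\leq\cdots\leq i_m$. Deleting a letter
    from such a word gives another one. Let $F_m$ be the vector space with
    basis these words of length $m$, and let $F=\bigoplus_{m\geq0}F_m$. Define
    linear surjections $p:F\to D$ and $p':F\to D'$ by
    \[
        p(t_1,\ldots,t_m)=f_{t_1}\cdots f_{t_m}v_\lambda
        \quad\text{and}\quad
        p'(t_1,\ldots,t_m)=f'_{t_1}\cdots f'_{t_m}v_{\lambda'}.
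    \]
    We must show that $\ker p=\ker p'$. Let $L_m\subseteq L(\lambda)$ be the
    sum of the weight spaces whose weight is $\lambda$ minus a sum of $m$
    simple roots. Then $L(\lambda)=\bigoplus_mL_m$ and $p(F_m)\subseteq L_m$.
    So $\ker p$ is a graded subspace of $F$, and likewise for $\ker p'$.

    For $s\in S(w)$, define $E_s:F_m\to F_{m-1}$ by
    \begin{equation}\label{E:raise}
        E_s(t_1,\ldots,t_m)=\sum_{i\,:\,t_i=s}
        \Bigl(N-\sum_{j>i}A_{t_it_j}\Bigr)(t_1,\ldots,\widehat{t_i},\ldots,t_m),
    \end{equation}
    where the hat marks a deleted letter. We have $e_s\,p=p\,E_s$. To see this,
    move $e_s$ to the right through $f_{t_1}\cdots f_{t_m}$ until it kills
    $v_\lambda$. By \eqref{E:brackets}, each $i$ with $t_i=s$ contributes a
    term in which $f_{t_i}$ is replaced by $h_{t_i}$, and $h_{t_i}$ acts on
    $f_{t_{i+1}}\cdots f_{t_m}v_\lambda$ by the scalar in \eqref{E:raise}. The
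    same calculation gives $e_s\,p=0$ for $s\notin S(w)$. By \eqref{E:agree},
    formula \eqref{E:raise} is unchanged when $A$ is replaced by $A'$. Hence
    $e'_s\,p'=p'E_s$ for $s\in S(w)$, with the \emph{same} operators $E_s$.

    Let $x\in F_m$ with $m\geq1$. If every $e_s$ kills $p(x)$, then the
    submodule generated by $p(x)$ is $\mcU(\mfn^-)\,\mcU(\mfh)\,p(x)$, by the
    Poincar\'e-Birkhoff-Witt theorem. This lies in $\bigoplus_{j\geq m}L_j$, so
    it is a proper submodule of $L(\lambda)$, and must be zero. Therefore
    \[
        x\in\ker p\iff E_sx\in\ker p\ \text{ for all }s\in S(w),
    \]
    and the same equivalence holds for $p'$. Both $p$ and $p'$ are injective on
    the line $F_0$. By induction on $m$, we get $F_m\cap\ker p=F_m\cap\ker p'$
    for all $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:12}]
    By \eqref{E:y}, the isomorphism $T$ of Lemma \ref{L:relations} satisfies
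    $T(y(z))=y'(z)$ for all $z\in\C^k$. The induced isomorphism
    $\mbP(D)\to\mbP(D')$ therefore maps $Y$ onto $Y'$. Passing to
    normalizations gives $X(w,A)\cong X(w',A')$, by Lemma
    \ref{L:normalization}.
\end{proof}

If $A$ is symmetrizable, then $L^{\max}(\lambda)=L(\lambda)$
\cite[Corollary 10.4]{Kac90}, and $X(w,A)\cong Y$ directly from (F1) and (F2).
So when both matrices are symmetrizable, for instance of finite or affine type,
the proof needs neither Lemma \ref{L:normalization} nor normality.

\section{Cohomology and the Schubert basis}\label{S:cohomology}

Two implications remain. We start with the one from (2) to (3), where we follow
\cite[Proposition 4.1]{RS21}. The description of effective classes used there
is due to Hirschowitz \cite{Hirschowitz84} (see also \cite{FMSS95}), and we
include its short proof.

\begin{prop}\label{P:23}
    If $\psi:X(w,A)\to X(w',A')$ is an isomorphism of varieties, then the
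    graded ring isomorphism $\psi^*$ matches the two Schubert bases.
\end{prop}
\begin{proof}
    Let $M\subseteq H_*(X(w,A);\Z)$ be the additive monoid generated by the
    classes of the irreducible closed subvarieties $Z\subseteq X(w,A)$. We
    claim that $M=\bigoplus_{u\leq w}\Z_{\geq0}\,x_u$. Embed $X(w,A)$ in
    $\mbP(V)$ as in (F1). The effective cycles on $X(w,A)$ with the dimension
    and degree of $Z$ form a projective Chow variety, on which $\mcB$ acts
    through a connected solvable algebraic group. By Borel's fixed point
    theorem, the closure of the orbit of $Z$ contains a fixed cycle $Z_0$. This
    closure is connected, so $Z$ and $Z_0$ are homologous. The group is
    connected, so each component of $Z_0$ is $\mcB$-stable. As $X(w,A)$ has
    finitely many $\mcB$-orbits, each component is an orbit closure $X(u,A)$.
    This proves the claim.

    The classes $x_u$ are thus the nonzero elements of $M$ that are not sums of
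    two nonzero elements of $M$. The definition of $M$ involves only the
    variety, so $\psi_*$ matches the two bases of homology, and $\psi^*$
    matches their duals.
\end{proof}

The last implication is from (3) to (1):

\begin{prop}\label{P:31}
    If a graded ring isomorphism $\phi:H^*(X(w,A))\to H^*(X(w',A'))$ matches
    the two Schubert bases, then $(w,A)$ is Cartan equivalent to $(w',A')$.
\end{prop}

The group $W(A)$ acts on $\bigoplus_{s\in S}\Z h_s$ by $t(h_s)=h_s-A_{st}h_t$.
A \textbf{reflection} is an element $r=usu^{-1}$ with $u\in W(A)$ and $s\in S$.
Its \textbf{coroot} $h_r$ is whichever of $\pm u(h_s)$ has nonnegative
coefficients. The map $r\mapsto h_r$ is the usual bijection from reflections to
positive real coroots. Write $\omega_s(h)$ for the coefficient of $h_s$ in $h$.
Chevalley's formula (\cite{KK86}, \cite[Theorem 11.1.7(i)]{Kumar02}),
restricted from $\mcG/\mcB$ to $X(w,A)$, says that for $s\in S$ and $u\leq w$,
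\begin{equation}\label{E:chevalley}
    \xi_s\,\xi_u=\sum_r\omega_s(h_r)\,\xi_{ur}.
\end{equation}
Here $r$ runs over the reflections with $\ell(ur)=\ell(u)+1$, and $\xi_v=0$
whenever $v\not\leq w$. In particular, $\xi_s=0$ for $s\notin S(w)$.

The idea is to use \eqref{E:chevalley} for all $s$ at once. For $u,v\leq w$,
collect the coefficients of $\xi_v$ in the products $\xi_s\xi_u$ into the
vector
\[
    c(u,v):=\sum_{s\in S(w)}(\xi_s\xi_u)(x_v)\,h_s.
\]
Extending the sum to all $s\in S$ does not change it, so \eqref{E:chevalley}
becomes
\begin{equation}\label{E:label}
    c(u,v)=\begin{cases}
        h_r&\text{if $r=u^{-1}v$ is a reflection and $\ell(v)=\ell(u)+1$,}\\
        0&\text{otherwise.}
    \end{cases}
\end{equation}
This is the classical labelling of Bruhat covers by coroots; see for instance
\cite{PS09}.

\begin{proof}[Proof of Proposition \ref{P:31}]
    Define a bijection $\sigma:[e,w]\to[e,w']$ by
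    $\phi(\xi_u)=\xi_{\sigma(u)}$. It preserves length because $\phi$ is
    graded. Hence $\sigma(e)=e$, $\sigma(w)=w'$, and $\sigma$ restricts to a
    bijection $S(w)\to S(w')$. Since $\phi$ preserves structure constants,
    $c'(\sigma(u),\sigma(v))$ is obtained from $c(u,v)$ by replacing each $h_s$
    with $h'_{\sigma(s)}$.

    Suppose $u<us\leq w$ with $s\in S(w)$. Then $c(u,us)=h_s$ by
    \eqref{E:label}, so $c'(\sigma(u),\sigma(us))=h'_{\sigma(s)}$. A reflection
    is determined by its coroot, so \eqref{E:label} for $A'$ gives
    $\sigma(us)=\sigma(u)\sigma(s)$. By induction on $m$,
    \begin{equation}\label{E:words}
        \sigma(v)=\sigma(t_1)\cdots\sigma(t_m)
        \quad\text{for every $v\leq w$ and every reduced word $v=t_1\cdots t_m$.}
    \end{equation}
    The word on the right is reduced, as $\ell(\sigma(v))=m$. Taking $v=w$
    gives condition (a) of Definition \ref{D:cartan}.

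    Now let $s\neq t$ and $st\leq w$. Since $st=t\cdot(tst)$, formula
    \eqref{E:label} gives
    \[
        c(t,st)=h_{tst}=h_s-A_{st}h_t.
    \]
    By \eqref{E:words} we have $\sigma(st)=\sigma(s)\sigma(t)$, so in the same
    way
    \[
        c'(\sigma(t),\sigma(st))=h'_{\sigma(s)}-A'_{\sigma(s)\sigma(t)}h'_{\sigma(t)}.
    \]
    Comparing coefficients gives $A_{st}=A'_{\sigma(s)\sigma(t)}$, which is
    condition (b).
\end{proof}

Propositions \ref{P:12}, \ref{P:23}, and \ref{P:31} give
$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$, and Theorem \ref{T:main} is
proved. We never used that Cartan equivalence is symmetric or transitive. Both
properties, which are checked combinatorially in \cite[Section 2]{RS21}, now
follow from the theorem.

\end{document}
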